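\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\Lambda}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ff}{\mathfrak{f}}
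\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bT}{\overline{T}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\col}{\mathrm{Col}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ct}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}

\begin{document}

\title[Signed main conjectures in arbitrary weight]{Signed main conjectures for non-ordinary modular forms of arbitrary weight over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of even weight $k$ that is non-ordinary at a good prime $p\ge5$, let $K$ be an imaginary quadratic field in which $p$ splits, and let $\chi$ be a ray class character of $K$. B\"uy\"ukboduk and Lei proved one inclusion in the doubly-signed main conjectures for $f_{/K}\otimes\chi$ when $p>k$, $\chi$ is $p$-distinguished and $p$ does not divide a ray class number. We remove these three hypotheses and prove a sharper inclusion, with the exact power of $p$, over the $\ZZ_p^2$-extension and over every $\ZZ_p$-extension of $K$. For trivial characters and level prime to the discriminant, we show that equality holds precisely when Kato's main conjecture holds for $f$ and its quadratic twist. With a theorem of Fouquet and Wan, this proves the integral doubly-signed main conjectures in every even weight, under residual hypotheses.
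\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p\geq5$ is a prime and $K$ is an imaginary quadratic field of discriminant $D_K$ in which $(p)=\p\p^c$ splits. Here $c$ is complex conjugation and $\p$ is determined by a fixed embedding $\overline\QQ\hookrightarrow\mathbb{C}_p$. Let $\chi$ be any ray class character of $K$ whose conductor $\ff$ is prime to $p$. We write $K_\infty$, $K_\cyc$ and $K^\ac$ for the $\ZZ_p^2$-extension and the cyclotomic and anticyclotomic $\ZZ_p$-extensions of $K$, and put $\Gamma=\Gal(K_\infty/K)$.

Let $f$ be a newform of even weight $k\ge2$, character $\varepsilon_f$ and level $N$ prime to $p$, with $a_p(f)$ a non-unit. Let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$. Fix a large finite extension $L/\QQ_p$, with integers $\cO$ and uniformizer $\varpi$. Let $W_f$ be Deligne's representation, with Hodge--Tate weights $0$ and $1-k$, and let $R_f$ be the stable lattice specified at the end of this section. We put
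\[
\LL=\cO[[\Gamma]],\qquad T=R_f^*(1-k/2)\otimes\chi^{-1},\qquad \TT=T\otimes\LL^\iota,
\]
where $G_K$ acts on $\LL^\iota$ by the inverse of the tautological character. We assume throughout:
\begin{itemize}
\item[] \textbf{(H.Reg.)} $\alpha\neq\beta$.
\item[] \textbf{(H.Im.)} The image of $G_K$ in $\mathrm{Aut}(R_f^*)$ contains a conjugate of $\SL_2(\ZZ_p)$.
\end{itemize}

Signed Iwasawa theory began with Pollack \cite{Pol} and Kobayashi \cite{Kob}, and was extended by Sprung \cite{Spr} and by Lei, Loeffler and Zerbes \cite{LLZ10}. B\"uy\"ukboduk and Lei \cite{BL} formulated doubly-signed main conjectures for $\TT$ over $K_\infty$, $K_\cyc$ and $K^\ac$, and proved one inclusion in each. Besides the two hypotheses above, they assume that $p>k$, that $\chi$ is $p$-distinguished, and that the ray class number modulo $\ff$ is prime to $p$. Their $p$-adic $L$-functions carry an undetermined constant, and they conjecture equality up to powers of $p$.

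The trivial character is not $p$-distinguished. For $\chi=1$, two-variable signed classes were constructed by Burungale, Skinner, Tian and Wan \cite{BSTW} when $k=2$ and $a_p(f)=0$ (see also \cite{CCSS} for $k=2$), and by Castella, Liu and Wan \cite{CLW} when $k<p$. These constructions rest on a delicate study of an Eisenstein CM family. The classes serve there to transfer lower bounds that come from Eisenstein congruences.

In this article we make no assumption on the size of $k$, on the values of $\chi$ at $p$, or on class numbers. The residual representation may be reducible at $p$.

For $\lambda\in\{\alpha,\beta\}$ and $\q\mid p$, let $\cL_{\lambda,\q}$ be the $\lambda$-component of the Perrin-Riou map at $\q$, and let $\BF^\lambda$ be the unbounded Beilinson--Flach element, normalized as in \S\ref{S:BF}. For a linear form $\phi$ we write $\phi\ct(y\wedge y')=\phi(y)y'-\phi(y')y$.

\begin{theorem}\label{thm:A}
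The $\LL$-module $H^1(K,\TT)$ has rank two, and the reflexive hull of $\bigwedge^2H^1(K,\TT)$ contains a unique element $\bz$ such that $\cL_{\lambda,\p^c}\ct\bz=\BF^\lambda$ for $\lambda=\alpha,\beta$.
\end{theorem}

By a \emph{Coleman map} at $\q$ we mean any $\LL$-linear map $H^1(K_\q,\TT)\to\LL$. The maps $\col_{\#,\q}$ and $\col_{\flat,\q}$ attached to a basis of the Wach module \cite{LLZ10,BL} are examples. For Coleman maps $\col_{\star,\p}$ and $\col_{\bullet,\p^c}$ we put
\[
c^\bullet=\col_{\bullet,\p^c}\ct\bz\in H^1(K,\TT),\qquad \fL_{\star,\bullet}=\col_{\star,\p}(c^\bullet)\in\LL .
\]
The logarithm matrix that factorizes $(\cL_{\alpha,\p^c},\cL_{\beta,\p^c})$ then expresses $(\BF^\alpha,\BF^\beta)$ in terms of $(c^\#,c^\flat)$. In the setting of \cite{BL} we therefore recover the signed elements and $p$-adic $L$-functions defined there, with the constant now fixed.

Let $F$ be $K_\infty$ or any $\ZZ_p$-extension of $K$. Put $\LL^F=\cO[[\Gal(F/K)]]$, and denote base change to $\LL^F$ by a superscript $F$. The two Coleman maps induce maps $H^1(K_\q,\TT^F)\to\LL^F$. Let $\xi_\star^F$ and $\xi_\bullet^F$ be the characteristic ideals of their cokernels. Their kernels, with the unramified conditions away from $p$, form a Selmer structure on $\TT^F$. Let $\fX^F_{\star,\bullet}$ be the Pontryagin dual of the dual Selmer group. The characteristic ideal of a non-torsion module is zero by convention.

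\begin{theorem}\label{thm:B}
There is a non-zero $U\in\LL$ such that, for every $F$ and every pair of Coleman maps,
\[
(\fL^F_{\star,\bullet})=U^F\cdot\xi^F_\star\,\xi^F_\bullet\cdot\Char(\fX^F_{\star,\bullet}).
\]
In particular, if $\fL^F_{\star,\bullet}\ne0$, then $\fX^F_{\star,\bullet}$ is torsion and $\fL^F_{\star,\bullet}\in\xi^F_\star\xi^F_\bullet\Char(\fX^F_{\star,\bullet})$. If one non-zero $\fL^F_{\star,\bullet}$ generates this ideal, then all of them do.
\end{theorem}

\begin{remark}
Our $\fX^F_{\star,\bullet}$ is the module of \cite{BL} for $F=K_\infty$ and $K_\cyc$, and surjects onto it for $F=K^\ac$. The factor $\xi_\bullet$ does not appear in \cite[Theorems 1.3 and 1.5]{BL}. It is non-trivial for $\bullet=\flat$ and $k>2$, even after inverting $p$ \cite[\S2.4]{BL}. So it has to be inserted into the two-variable doubly-signed conjecture of \cite[\S4.3]{BL} whenever $\fL_{\star,\flat}\neq0$.
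\end{remark}

The next result shows that our normalization is the correct one, including the power of $p$. Let $\epsilon_K$ be the quadratic character of $K$.

\begin{theorem}\label{thm:C}
Suppose that $\varepsilon_f$ and $\chi$ are trivial and that $(N,D_K)=1$. Then $U$ is a unit if and only if Kato's main conjecture \cite[Conjecture 12.10]{Kato} holds, over the cyclotomic $\ZZ_p$-extension of $\QQ$, for the central twists of both $f$ and $f\otimes\epsilon_K$.
\end{theorem}

\begin{corollary}\label{cor:D}
In the setting of Theorem~\ref{thm:C}, let $\overline\rho$ be the residual representation of $f$. Suppose that:
\begin{enumerate}[(a)]
\item the semisimplification of $\overline\rho|_{G_{\QQ_p}}$ is not a twist of $1\oplus1$ or of $1\oplus\overline\chi_\cyc$;
\item there is a prime $\ell\,\|\,N$ with $a_\ell(f)=-\ell^{k/2-1}$ at which $\overline\rho$ is ramified;
\item this prime splits in $K$.
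\end{enumerate}
Then $(\fL^F_{\star,\bullet})=\xi^F_\star\xi^F_\bullet\Char(\fX^F_{\star,\bullet})$ in $\LL^F$, for every $F$ and every pair of Coleman maps.
\end{corollary}

Corollary~\ref{cor:D} uses the main theorem of the preprint \cite{FW}. Our other results do not.

When the Selmer group has positive rank, as may happen over $K^\ac$ in the indefinite case, Theorem~\ref{thm:B} reads $0=0$. For this situation \cite[Theorem 1.12]{BL} gives an inclusion for trianguline Selmer groups over affinoids. We obtain an integral formula for the signed groups themselves. In \S\ref{S:main} we define a doubly-signed Selmer complex, with second cohomology $\widetilde\fX^F_{\star,\bullet}$, and its regulator $\mathscr R^F_{\star,\bullet}$.

\begin{theorem}\label{thm:E}
Let $F/K$ be a $\ZZ_p$-extension, let $\gamma$ generate $\Gal(K_\infty/F)$, and let $r$ be the rank of $\widetilde\fX^F_{\star,\bullet}$. Then $(\gamma-1)^r$ divides $\fL_{\star,\bullet}$, and the image of the quotient in $\LL^F$ generates
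\[
U^F\cdot\mathscr R^F_{\star,\bullet}\cdot\Char\big((\widetilde\fX^F_{\star,\bullet})_{\rm tor}\big).
\]
Under the hypotheses of Corollary~\ref{cor:D}, the factor $U^F$ may be omitted.
\end{theorem}

\begin{remark}
One expects $U$ to be a unit for every $\chi$, as long as $N$ is prime to $D_K\ff$. We do not prove this. Outside the setting of Theorem~\ref{thm:C}, we obtain only the inclusions and their mutual equivalence.
\end{remark}

We now indicate the method. In place of the Hecke module patching of \cite{LLZ15}, which requires $\chi$ to be $p$-distinguished, we use Ohta's Eichler--Shimura isomorphism to map the cohomology of modular curves to CM characters. This introduces a possible pole, and an auxiliary tame prime shows that the pole is absent. Division by a logarithm, as in \cite{Pol,BL}, then gives an Euler system whose denominators are bounded but unknown. These denominators do not affect the final bound, because the localizations at $\p^c$ are Hida's $p$-adic $L$-functions, and these are integral at every tame character.

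The descent in \S\ref{S:ES} follows Kolyvagin's argument as developed in \cite{Rub,MR}, and measures divisibility by analogues of Kurihara's numbers \cite{Kur}. For the expectation that Beilinson--Flach elements come from an exterior square, see \cite{LZ16,BLLV}.

\subsection*{Notation and conventions}
Put $\DD=\DD_{\rm cris}(W_f)$. Let $\omega_f\in\mathrm{Fil}^1\DD$ and $\eta_f\in\DD/\mathrm{Fil}^1$ be the classes of \cite[\S6.1]{KLZ20}. All stable lattices in $W_f$ are homothetic by (H.Im.). Enlarging $L$, we choose $R_f$ so that
\begin{equation}\label{eq:lattice}
\omega_f\wedge\eta_f\ \text{ generates }\ \big(t^{k-1}\det R_f\otimes W(\overline{\mathbb F}_p)\big)^{G_{\QQ_p}},
\end{equation}
where $t$ is Fontaine's period.

The Artin map sends a prime $\fl$ to the geometric Frobenius $\Fr_\fl$. We put $\bT=T/\varpi$ and write $\bT^*$ for its Cartier dual. For a character $x$ of $\Gamma$, $T_x$ is the specialization of $\TT$. Let $\Sigma$ be the set of primes dividing $pND_K\ff\ff^c$. Let $K^{\rm m}$ be the maximal metabelian extension of $K$. Since $\SL_2(\ZZ_p)$ is perfect, the image of $G_{K^{\rm m}}$ in $\mathrm{Aut}(T)$ contains $\SL_2(\ZZ_p)$, in a suitable basis.

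Fix an integer $c_0>1$ with $c_0\equiv1\bmod 6ND_K\mathrm N\ff$ and $c_0\not\equiv0,1\bmod p$. Let $\cN$ be the set of products of split primes that lie outside $\Sigma$, are prime to $c_0$, and have distinct residue characteristics. For $\n\in\cN$, let $\cG_\n$ be the $p$-part of the ray class group modulo $\n$. Put $\LL_\n=\LL[\cG_\n]$ and $\TT_\n=T\otimes\LL_\n^\iota$. A family $(y_\n)$ satisfies the \emph{norm relations} if $y_{\n\fl}$ projects to $P_\fl\, y_\n$, where
\[
P_\fl=\det\big(1-\Fr_\fl\mid\Hom(\TT_\n,\LL_\n(1))\big).
\]

Let $S$ be a finite set of primes containing $\Sigma$ and the divisors of $\n$. As $\bT$ has no invariants, $\mathbf R\Gamma(G_{K,S},\TT_\n)$ is represented by a complex $[P^1\to P^2]$ of finite free $\LL_\n$-modules. Hence, for a compact $\LL_\n$-module $D$,
\[
H^1(G_{K,S},\TT_\n\otimes D)=\ker(P^1\otimes D\to P^2\otimes D).
\]
We may thus speak of the \emph{coordinates} of a class. Classes in $H^1(K,\TT_\n)$ are universal norms along $K_\cyc$, so they are unramified at the primes not dividing $p\n$ \cite[\S B.3]{Rub}.

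\section{Perrin-Riou maps and Coleman maps}

\subsection{Three lemmas on power series}
The inertia subgroup $I\subset\Gamma$ at $\p^c$ maps isomorphically onto $\Gal(K_\cyc/K)$. Whatever the class number is, we therefore have $\Gamma=I\times\Gamma^-$ with $\Gamma^-=\Gal(K_\infty/K_\cyc)$. Let $1+X$ be a generator of $I$, with image $u\in1+p\ZZ_p$. Then $\LL_\n=\II_\n[[X]]$, where $\II_\n=\cO[[\Gamma^-\times\cG_\n]]$.

Give $\II_\n[1/p]$ the $p$-adic norm with unit ball $\II_\n$. For $\Phi=\sum a_iX^i\in\II_\n[1/p][[X]]$ put
\[
|\Phi|_n=\sup_i|a_i|\,p^{-i/p^n},\qquad\|\Phi\|_h=\sup_{n\ge0}p^{-nh}|\Phi|_n .
\]
Thus $\|\cdot\|_h$ is equivalent to the usual norm on distributions of order $h$, and $\LL_\n$ is the unit ball for $\|\cdot\|_0$. Set
\[
\nabla=\prod_{|i|<k/2}\Big(\frac{\log(1+X)}{\log u}-i\Big).
\]

\begin{lemma}\label{lem:divide}
If $\|\Phi\|_{k-1}<\infty$ and $\Phi$ vanishes at the zeros of $\nabla$, then $\|\Phi/\nabla\|_0\le\|\Phi\|_{k-1}$.
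\end{lemma}
\begin{proof}
As an $\cO$-module, $\II_\n$ is a product of copies of $\cO$. So we may assume that $\Phi\in L[[X]]$. The zeros of $\nabla$ are simple, so $\Phi/\nabla$ converges on the open unit disc. The norms $|\cdot|_n$ are multiplicative. The coefficient of $X^{p^n}$ in each factor of $\nabla$ shows that $|\nabla|_n\ge p^{n(k-1)}$.
\end{proof}

The next two proofs use the following fact. If $\Phi\in\cO[[X_1,\dots,X_r]]$ is non-zero modulo $\varpi$, then
\begin{equation}\label{eq:gauss}
\sup_{\zeta_t\in\mu_{p^\infty}}|\Phi(\zeta_1-1,\dots,\zeta_r-1)|=1 .
\end{equation}
Indeed, $\Phi$ stays non-zero modulo $\varpi$ after the substitution $X_t=(1+X)^{p^{a_t}}-1$ with $a_1\ll\dots\ll a_r$, and Weierstrass preparation applies.

\begin{lemma}\label{lem:points}
Let $\Phi,\Psi\in\LL$. If $|\Phi(x)|\le|\Psi(x)|$ for all $x:\Gamma\to\overline\QQ_p^\times$ outside a hypersurface, then $\Psi$ divides $\Phi$.
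\end{lemma}
\begin{proof}
We may assume that $\Phi$ and $\Psi$ are non-zero and coprime. The inequality holds everywhere by continuity. Since $\LL[1/p]$ is a Jacobson ring, $\Psi$ has no irreducible factor other than $\varpi$. This factor is excluded by \eqref{eq:gauss}.
\end{proof}

For $m\ge1$ put $E_r=(\cO/p^m)[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^2,\dots,\epsilon_r^2)$. We map $\cO[(\ZZ/p^m)^r]$ to $E_r$ by sending the $t$-th generator to $1+\epsilon_t$.

\begin{lemma}\label{lem:coeff}
Fix $r$, $s$ and $\cO$, and let $m$ be sufficiently large. If all character values of $\Phi\in\cO[(\ZZ/p^m)^r]$ are divisible by $p^s$, then so is the image of $\Phi$ in $E_r$.
\end{lemma}
\begin{proof}
Otherwise, lift a sequence of counterexamples with $m\to\infty$ to the compact ring $\cO[[X_1,\dots,X_r]]$, and take a limit point. Its values at the points $(\zeta_t-1)_t$ are divisible by $p^s$. By \eqref{eq:gauss} it is itself divisible by $p^s$. But it is non-zero modulo the open ideal $(p^s,X_1^2,\dots,X_r^2)$.
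\end{proof}

\subsection{Local cohomology and Coleman maps}
Let $\sD\cong\ZZ_p^2$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\q=\QQ_p$. It embeds in $\Gamma$ with finite index, so $\LL_\n$ is finite free over $\cO[[\sD]]$. Putting $H_\q=H^1(K_\q,T\otimes\cO[[\sD]]^\iota)$, we get
\[
H^1(K_\q,\TT_\n)=H_\q\otimes_{\cO[[\sD]]}\LL_\n .
\]
We use the same letter for an element of $H_\q$ and for its images.

\begin{lemma}\label{lem:local}
The groups $H^2(K_\q,\TT)$ and $H^2(K_\q,\Hom(\TT,\LL(1)))$ are finite. At every non-maximal prime of $\LL$, the complex $\mathbf R\Gamma(K_\q,\TT)$ is a free module of rank two placed in degree one. The module $H^1(K_\q,\TT)$ is torsion-free.
\end{lemma}
\begin{proof}
Since $f$ is non-ordinary, $W_f|_{G_{\QQ_p}}$ is absolutely irreducible. So the coinvariants of any twist of $T$ under $\ker(G_{\QQ_p}\to\sD)$ are finite. The first two claims follow by local duality and the Euler characteristic formula. The torsion in $H^1(K_\q,\TT)$ is therefore finite, and it vanishes because $H^0(K_\q,\TT/\varpi)=0$.
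\end{proof}

A finite $\LL$-module $Z$ has $\mathrm{Ext}^i_\LL(Z,\LL)=0$ for $i\le2$. Hence a Coleman map extends uniquely to a morphism
\begin{equation}\label{eq:colder}
\mathbf R\Gamma(K_\q,\TT)\longrightarrow\LL[-1].
\end{equation}
Its base change gives the map $H^1(K_\q,\TT^F)\to\LL^F$ used in the introduction.

\subsection{The two-variable Perrin-Riou map}
Let $\cH_\n$ be the ring of rigid functions on the space of characters of $\Gamma\times\cG_\n$. After the choice of a basis of the Yager module, the regulator of \cite{LZ14} gives a map $H^1(K_\q,\TT_\n)\to\cH_\n\otimes\DD^*$; see \cite[\S\S2.3 and 2.5]{BL}.

By weak admissibility, $\omega_f$ is not a $\varphi$-eigenvector. So $\eta_f$ has a unique lift $\eta_\lambda\in\DD^{\varphi=\lambda}$, and $\eta_\alpha-\eta_\beta=\delta\omega_f$ for some $\delta\in L^\times$. Pairing the regulator with $\eta_\lambda$ and with $\omega_f$ gives maps $\cL_{\lambda,\q}$ and $\cL_{\omega,\q}$, and
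\[
\cL_{\alpha,\q}-\cL_{\beta,\q}=\delta\,\cL_{\omega,\q}.
\]
We omit the index $\q$ when $\q=\p^c$.

Let $x$ be a character with $\nabla(x)=0$. Locally at $\p^c$, the representation $T_x$ is a twist of $R_f^*(-j)$, with $0\le j\le k-2$. The twist is the product of a Dirichlet character, of conductor $p^n$ say, and an unramified character. Let $\mu$ be the value of the latter on the arithmetic Frobenius. If $\alpha\mu,\beta\mu\notin\{p^j,p^{j+1}\}$, we put
\[
\mathcal E_\lambda(x)=\lambda^{-n}\ \text{ if } n\ge1,\qquad \mathcal E_\lambda(x)=\Big(1-\frac{p^j}{\lambda\mu}\Big)\Big(1-\frac{\lambda\mu}{p^{j+1}}\Big)^{-1}\ \text{ if } n=0 .
\]

\begin{theorem}[Loeffler--Zerbes, Benois--Berger, Loeffler--Venjakob--Zerbes]\label{thm:PR}
Let $e,e'\in H_{\p^c}$.
\begin{enumerate}[(i)]
\item $\|\cL_\lambda(e)\|_{\ord_p\lambda}$ is bounded independently of $\n$.
\item For $x$ as above, $(\cL_\alpha(e)(x),\cL_\beta(e)(x))$ is a multiple of $(\mathcal E_\alpha(x),\mathcal E_\beta(x))$.
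\item We have
\[
\cL_\lambda(e)\cL_\omega(e')-\cL_\lambda(e')\cL_\omega(e)=\nabla\cdot\{e,e'\},
\]
where $\{\,,\}$ is an $\cO[[\sD]]$-valued alternating form that is perfect at every prime of height one.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) are \cite[Proposition 4.8 and Theorem 4.15]{LZ14}. Part (iii) is the integrality of the local $\varepsilon$-isomorphism \cite[\S4]{LVZ}, which extends \cite{BB} and holds for all Hodge--Tate weights. It says that the determinant of the regulator, divided by $\nabla$, identifies the inverse determinant of the Iwasawa cohomology complex with the integral structure dual to the lattice in \eqref{eq:lattice}. At a prime of height one, this inverse determinant is $\bigwedge^2H_{\p^c}$, by Lemma~\ref{lem:local}.
\end{proof}

In particular, $(\cL_\lambda,\cL_\omega)$ is injective on $H^1(K_{\p^c},\TT_\n)$.

\section{Beilinson--Flach elements and a bounded Euler system}\label{S:BF}

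\subsection{Galois representations of CM families}
Let $\psi=\psi_\n:G_K\to\II_\n^\times$ be $\chi$ times the tautological character. It is unramified at $\p^c$. For $\sigma\in G_{\QQ_p}=G_{K_\p}$ put
\[
Y_\sigma=\psi(\sigma)/\psi^c(\sigma)-1 .
\]
Fix an inertia element $\sigma_1$ with $\psi(\sigma_1)\ne1$, and put $Y=Y_{\sigma_1}$. Then $Y=\gamma_1-1$, where $\gamma_1\in\Gamma^-$ is non-trivial and independent of $\n$.

The series $\g_\n=\sum_{(\mathfrak a,\ff\n\p)=1}\psi(\mathfrak a)q^{\mathrm N\mathfrak a}$ is an ordinary cuspidal $\II_\n$-adic eigenform of tame level $N_\n=|D_K|\,\mathrm N(\ff\n)$. Let
\[
M_\n=e'_{\rm ord}\varprojlim_rH^1_{\text{\'et}}\big(Y_1(N_\n p^r)_{\overline\QQ},\ZZ_p(1)\big),
\]
and let $M_\n\otimes\II_\n$ be its base change along the Hecke eigenvalues of $\g_\n$.

We use the following results of Ohta \cite{Oht}, in the form given in \cite[Theorem 7.2.3 and Proposition 10.1.1]{KLZ17}. They hold at all maximal ideals of the Hecke algebra.
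\begin{itemize}
\item There is an exact sequence $0\to\sF^+M_\n\to M_\n\to\sF^-M_\n\to0$. The group $G_{\QQ_p}$ acts on its two ends through characters with values in the Hecke algebra, and the second character is unramified. Along $\g_\n$ they become $\psi^{-1}$ and $(\psi^c)^{-1}$.
\item There is a Hecke-equivariant map $\omega_\n:\sF^+M_\n\to\II_\n$ whose classical specializations are the pairings with the differentials of the specializations of $\g_\n$. This involves the period of an unramified character, which we choose once, over $\varprojlim\II_\n$.
\end{itemize}

\begin{proposition}\label{prop:nu}
The map $\omega_\n$ extends to a $G_K$-equivariant map $\nu_\n:M_\n\otimes\II_\n\to Y^{-1}\II_\n(\psi^{-1})$ with the following properties.
\begin{enumerate}[(a)]
\item $Y_\sigma\nu_\n$ takes values in $\II_\n$ for every $\sigma\in G_{\QQ_p}$.
\item Let $\n\fl\in\cN$, let $\ell=\mathrm N\fl$, and let $\pr_1,\pr_2$ be the degeneracy maps $z\mapsto z$ and $z\mapsto\ell z$. The projection of $\nu_{\n\fl}$ to level $\n$ is $\nu_\n\circ(\pr_{1*}-\ell^{-1}\psi(\fl)\pr_{2*})$.
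\end{enumerate}
\end{proposition}
\begin{proof}
Put $\nu_\n(y)=(\psi(\sigma_1)^{-1}-1)^{-1}\omega_\n((\sigma_1-1)y)$. This extends $\omega_\n$. Let $Q$ be a field factor of the total ring of fractions of $\II_\n$. By the congruence relation and \cite{BLR}, $M_\n\otimes Q$ is a sum of copies of the absolutely irreducible representation $\mathrm{Ind}_K^\QQ\psi^{-1}$. It is thus the sum of its $\psi^{-1}$- and $(\psi^c)^{-1}$-eigenspaces for $G_K$. The second is fixed by $\sigma_1$, so $\nu_\n$ kills it. Hence $\nu_\n$ is equivariant.

For (a), the element $(\sigma-\psi^c(\sigma)^{-1})y$ lies in the image of $\sF^+M_\n\otimes\II_\n$. Applying $\nu_\n$ gives the claim.

For (b), both maps are equivariant for inertia, so it suffices to compare them on $\sF^+M_{\n\fl}$. This can be done at the points of weight two, which are Zariski dense. At such a point $\g_{\n\fl}$ becomes $g(q)-\psi(\fl)g(q^\ell)$, where $g$ is the specialization of $\g_\n$. Its differential is $(\pr_1^*-\ell^{-1}\psi(\fl)\pr_2^*)\omega_g$, and (b) follows by adjunction.
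\end{proof}

\subsection{The unbounded elements}
Let $f^\lambda$ be the $\lambda$-stabilization of $f$, and let $\lambda'$ be the other root. The construction of \cite{LZ16} attaches to $f^\lambda$ and $M_\n$ a distribution-valued cohomology class over $\QQ$; see \cite[Theorem 3.2]{BL}. We push it to $W_f^*\otimes M_\n$ by the map $(\pr_1-\lambda'p^{1-k}\pr_2)_*$ at $p$, twist it by $1-k/2$, and project it to the cyclotomic $\ZZ_p$-extension. Call the result $\mathcal{BF}^\lambda_\n$.

This class involves a smoothing factor attached to $c_0$. The factor is congruent to $c_0^2-c_0$ modulo the maximal ideal of $\LL_\n$, so it is a unit. We restrict $\mathcal{BF}^\lambda_\n$ to $K$, apply $\nu_\n$, and divide by this unit. This gives a class $\BF^\lambda_\n$ with coefficients in $\TT_\n\otimes Y^{-1}\cH_\n$.

For a character $\theta$ of $\cG_\n$ of conductor exactly $\n$, let $\BF_\theta^\lambda$ and $\g_\theta$ be the images of $\BF^\lambda_\n$ and $\g_\n$. The family $\g_\theta$ is new. We omit $\theta$ when it is trivial. The next theorem collects known results in our notation.

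\begin{theorem}[Kings, Lei, Loeffler, Zerbes]\label{thm:BF}
\leavevmode
\begin{enumerate}[(i)]
\item The norms $\|\cdot\|_{\ord_p\lambda}$ of the coordinates of $Y_\sigma\BF^\lambda_\n$ are bounded independently of $\n$ and $\sigma$.
\item The classes $\BF^\lambda_\n$ satisfy the norm relations.
\item Suppose that $\nabla(x)=0$ and that $\g_\theta$ specializes at $x$ to a crystalline form of weight greater than $k$. Then $\BF^\lambda_\theta(x)/\mathcal E_\lambda(x)$ is independent of $\lambda$.
\item We have $\cL_\lambda(\BF_\theta^\lambda)=0$ and $\cL_\omega(\BF^\lambda_\theta)=\nabla G_\theta$. Here $G_\theta$ is non-zero and independent of $\lambda$, and $YG_\theta\in\LL\otimes\cO[\theta]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The class $\mathcal{BF}^\lambda_\n$ is obtained by applying \cite[Proposition 2.3.3]{LZ16} to the congruences of \cite[Theorem 3.3.5]{LZ16}. These congruences hold in integral cohomology at every level. Apart from the powers of $\lambda$, the only denominators are the integers $j!\binom{k-2}{j}^2$ with $j\le k-2$ and that of the projection to $R_f^*$. So the norm of $\mathcal{BF}^\lambda_\n$ over $\QQ(\mu_{p^\infty})$ is bounded in terms of $f$ alone. Now apply the integral map $Y_\sigma\nu_\n$. Restriction from $K$ to $K(\mu_{p^\infty})$ preserves norms, because $\bT$ has no invariants over the latter field.

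(ii) By Proposition~\ref{prop:nu}(b), we need the identity
\[
(\pr_{1*}-\ell^{-1}\psi(\fl)\pr_{2*})\,\mathcal{BF}^\lambda_{\n\fl}=P_\fl\,\mathcal{BF}^\lambda_\n
\]
with coefficients in $M_\n\otimes\II_\n$. This is \cite[Theorem 3.5.1]{LLZ15}, extended to higher weight by means of \cite[\S5]{KLZ17} in \cite[\S3]{BL18} and \cite[\S3.3]{BL}. It is an identity between Hecke operators and does not use the structure of $M_\n\otimes\II_\n$.

(iii) For $n\ge1$ this is \cite[Corollary 3.4]{BL}. For $n=0$, the value $\BF^\lambda_\theta(x)$ is a class of level prime to $p$ multiplied by four Euler factors \cite[\S3.5]{LZ16}. The product of the two that involve the non-unit root of the CM form is symmetric in $\lambda$ and $\lambda'$. The other two are $1-p^j/(\lambda\mu)$ and $1-\lambda'\mu/p^{j+1}$, and their product is $\mathcal E_\lambda(x)$ times a symmetric factor.

(iv) Up to sign, $\res_{\p^c}\BF^\lambda_\theta$ is obtained by applying $\nu_\n\circ c$ to the localization at $p$ of the class over $\QQ$. The map $\nu_\n\circ c$ factors through $\sF^-M_\n$. So \cite[Theorem 7.1.2]{LZ16} gives $\cL_\lambda(\BF^\lambda_\theta)=0$. The local class therefore comes from the rank one $(\varphi,\Gamma)$-submodule attached to $\lambda$, which has Hodge--Tate weight $k-1$. The regulator used for this submodule in \cite{LZ16} is defined by twisting to weight zero, so it is ours divided by $\nabla$.

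Let $J$ be the fractional congruence ideal of $\g_\theta$, that is, the image of the projection from ordinary families of modular forms to the coefficient of $\g_\theta$. Composing this projection with Ohta's isomorphism gives a functional $\eta$ on $\sF^-M_\n$ whose values generate $J$ \cite[\S7.7 and Proposition 10.1.1]{KLZ17}. We apply \cite[Theorem 7.1.5]{LZ16} with the two factors interchanged. It says that the regulator of our class, paired with $\omega_f\otimes\eta$, is a unit times Hida's $p$-adic $L$-function $L_p(\g_\theta,f)$. The unit consists of signs and the Atkin--Lehner pseudo-eigenvalue of $\g_\theta$. Neither it nor $L_p(\g_\theta,f)$ depends on $\lambda$.

The function $L_p(\g_\theta,f)$ is the projection of a family with integral $q$-expansion \cite[\S5]{Hid}, so it has coefficients in $J$. It is non-zero, since it interpolates values in the region of absolute convergence. As $\g_\theta$ is new, $\sF^-M_\n$ has rank one along it. Hence $\nu_\n\circ c=H\eta$ for some non-zero $H$ in the fraction field of $\cO[\theta][[\Gamma^-]]$. Thus $G_\theta$ is a unit times $H\,L_p(\g_\theta,f)$. Finally, $YHJ$ is integral by Proposition~\ref{prop:nu}(a).
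\end{proof}

\subsection{The bounded elements}
For $e\in H_{\p^c}$ we define
\[
B_\n(e)=\frac{\cL_\alpha(e)\,\BF^\beta_\n-\cL_\beta(e)\,\BF^\alpha_\n}{\delta\,\nabla}.
\]
These classes satisfy the norm relations.

\begin{theorem}\label{thm:ES}
There are an integer $s\ge 0$ and elements $G_\n\in p^{-s}\LL_\n$ such that, for all $\n\in\cN$ and $e\in H_{\p^c}$:
\begin{enumerate}[(a)]
\item $p^sB_\n(e)\in H^1(K,\TT_\n)$;
\item $\res_{\p^c}B_\n(e)=G_\n\, e$;
\item $\theta(G_\n)\in\LL\otimes\cO[\theta]$ for every character $\theta$ of $\cG_\n$, and $\theta(G_\n)=G_\theta$ if $\theta$ has conductor $\n$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: boundedness.} The numerator of $B_\n(e)$ vanishes at the points of Theorem~\ref{thm:BF}(iii), by Theorem~\ref{thm:PR}(ii). For each primitive $\theta$ and each zero of $\nabla$, infinitely many characters of $\Gamma^-$ give such points. The norm relations deal with the imprimitive $\theta$. So the numerator vanishes at all zeros of $\nabla$.

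We have $\ord_p\alpha+\ord_p\beta=k-1$, and $H_{\p^c}$ is finitely generated. Lemma~\ref{lem:divide} and Theorems~\ref{thm:PR}(i) and~\ref{thm:BF}(i) therefore give an $s$ such that
\begin{equation}\label{eq:Ysigma}
p^sY_\sigma B_\n(e)\in H^1(K,\TT_\n)\qquad\text{for all }\n,\ e\text{ and }\sigma .
\end{equation}

\emph{Step 2: there is no pole along $Y$.} Put $y_\n=p^sYB_\n(e)$, and fix $\n$. Choose $h\ge1$ divisible by the class number, by the order of $\chi$, and by the order of $\Gamma^-/\gamma_1^{\ZZ_p}\times\cG_\n$. Write $(\p/\p^c)^h=(w)$.

We claim that for every $t$ there is a prime $\fl$, with $\n\fl\in\cN$, such that $P_\fl$ is a unit and $p^t$ divides the order of $w$ modulo $\fl$. Choose $a$ such that $w$ is not a $p^a$-th power in $K$. Since $\mu_p\not\subset K$, it is not one in $K(\mu_{p^\infty})$ either. So some $g\in G_{K(\mu_{p^\infty})}$ moves $w^{1/p^a}$. The function $z\mapsto\mathrm{tr}(gz\mid\bT)$ on $\SL_2(\mathbb F_p)$ is odd and non-zero, hence not constant. Multiplying $g$ by an element of $G_{K^{\rm m}}$, we may therefore assume that $g-1$ is invertible on $\bT$. By Chebotarev's theorem there is a prime $\fl$ of degree one such that $\mathrm N\fl\equiv1\bmod p^{a+t}$, $w$ is not a $p^a$-th power modulo $\fl$, and $P_\fl$ is a unit. This proves the claim.

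Let $\sigma$ be the $h$-th power of a Frobenius element at $\p$. At level $\n\fl$ we have $Y_\sigma\equiv[w]-1\bmod Y$, where $[w]\in\cG_{\n\fl}$ is the class of $(w)$. This class is trivial in $\cG_\n$, and its order is divisible by $p^t$. By \eqref{eq:Ysigma}, $Y_\sigma y_{\n\fl}$ is divisible by $Y$. So the coordinates of $y_{\n\fl}$ in $(\LL/Y)[\cG_{\n\fl}]$ are killed by $[w]-1$. They are thus multiples of the sum of the powers of $[w]$, and this sum projects to a multiple of $p^t$ at level $\n$.

It follows that $P_\fl y_\n$, and hence $y_\n$, vanishes in $H^1(K,\TT_\n/(Y,p^t))$. As $t$ is arbitrary, the coordinates of $y_\n$ are divisible by $Y$. This proves (a).

\emph{Step 3: the localization.} By parts (ii) and (iv) of Theorem~\ref{thm:BF}, we have $\cL_\lambda(\BF_\n^\lambda)=0$ and $\cL_\omega(\BF^\lambda_\n)=\nabla G_\n$. Here $G_\n\in Y^{-1}\LL_\n[1/p]$, and every $Y\theta(G_\n)$ is integral. From $\cL_\alpha-\cL_\beta=\delta\cL_\omega$ we get $\cL_\alpha(\BF^\beta_\n)=\delta\nabla G_\n$. Therefore
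\[
\cL_\alpha(B_\n(e))=G_\n\cL_\alpha(e),\qquad\cL_\omega(B_\n(e))=G_\n\cL_\omega(e).
\]
This proves (b). Consequently $p^sG_\n\{e,e'\}\in\LL_\n$ for all $e,e'$. The elements $\{e,e'\}$ have no common factor in $\cO[[\sD]]$, and $\LL_\n$ is free over this ring. So $p^sG_\n\in\LL_\n$. Since $p$ and $Y$ are coprime, (c) follows.
\end{proof}

\section{Euler system bounds without denominators}\label{S:ES}

\subsection{Selmer complexes}
Let $C$ be the Selmer complex \cite{Nek} of $\TT$ with no condition above $p$ and the unramified condition at the other primes of $\Sigma$. Let $C_0$ be obtained from $C$ by imposing the strict condition at $\p^c$. Both complexes commute with base change, because $K_\infty/K$ is unramified outside $p$.

Since $\bT$ and $\bT^*$ have no invariants, both are represented by finite free modules in degrees one and two. By the Euler characteristic formula, $C=[\LL^{d+2}\to\LL^d]$, and $C_0$ is given by a square matrix. Let $\Delta$ be the determinant of this matrix. Recall that $G=G_\theta$ for trivial $\theta$. It is a non-zero element of $\LL$.

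\begin{theorem}\label{thm:Gr}
$\Delta$ divides $G$ in $\LL$.
\end{theorem}

The point is that the integer $s$ does not appear. Fix $e\neq0$ in $H_{\p^c}$. Call a character $x$ of $\Gamma$ \emph{generic} if $G(x)\ne0$, the class $e(x)$ is not torsion, and all cohomology groups of $T_x$ at the primes of $\Sigma$ not above $p$ are finite. The other characters lie on a hypersurface. In the next two subsections we fix a generic $x$ and enlarge $\cO$ to contain its values. We write $\ord$ for the $\varpi$-adic valuation.

\subsection{Derivative classes}
Fix a large integer $m$ and put $A=T_x/p^m$. Choose $\tau\in G_{K^{\rm m}}$ acting on $T$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. A sequence of primes $\fl_1,\dots,\fl_i$ with product in $\cN$ is \emph{admissible} if the following conditions hold for each $t$.
\begin{itemize}
\item There is a cyclic extension $K_t/K$ of degree $p^m$ that is totally ramified at $\fl_t$ and unramified elsewhere. The primes of $\Sigma$ and the $\fl_{t'}$ with $t'\ne t$ split completely in $K_t$.
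\item An arithmetic Frobenius $\phi_t$ at $\fl_t$, chosen to be trivial on $K_t$, acts on $A$ as $\tau$.
\end{itemize}
The first condition forces $\mathrm N\fl_t\equiv1\bmod p^m$. We let $\varsigma_t$ be a generator of tame inertia at $\fl_t$.

\begin{lemma}\label{lem:cheb}
Given at most three non-zero classes in $H^1(K,\bT)$ or $H^1(K,\bT^*)$, every admissible sequence can be extended by a prime at which these classes are unramified and non-zero.
\end{lemma}
\begin{proof}
Let $K'$ be the extension of $K^{\rm m}$ cut out by $T$. The group $\Gal(K'/K)$ has a central element acting as $-1$ on $\bT$ and $\bT^*$. So each given class $y$ restricts to a non-zero equivariant homomorphism on $G_{K'}$. By irreducibility, its image spans the whole module. The $g\in G_{K'}$ for which $y(g\tau)$ lies in the image of $\tau-1$ therefore form either the empty set or a coset of index at least $p$. As $p>3$, some $g$ avoids these sets.

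Let $S=\Sigma\cup\{\fl_1,\dots,\fl_i\}$. Let $V$ be the group of elements of $K^\times$ whose valuations outside $S$ are divisible by $p^m$. Choose a prime $\fl$ of degree one whose arithmetic Frobenius is $g\tau$ in a sufficiently large finite extension. As $g\tau\in G_{K^{\rm m}}$, the prime $\fl$ splits completely in $K_1,\dots,K_i$ and in $K(\mu_{p^m},V^{1/p^m})$.

A surjection $\cO_{K,\fl}^\times\to\ZZ/p^m$ defines a character of the group of id\`eles that are units outside $S$. Every element of $V$ is a $p^m$-th power at $\fl$. So this character factors through the image of that group in the id\`ele class group modulo $p^m$-th powers. Any extension of it to a $\ZZ/p^m$-valued id\`ele class character cuts out the required field $K_{i+1}$.
\end{proof}

Let $\n$ be the product of an admissible sequence of length $i$. We map $\LL_\n$ to $E_i$, by $x$ on $\LL$ and through $\prod_t\Gal(K_t/K)$ on $\cG_\n$, in such a way that $\varsigma_t$ acts on $A\otimes E_i$ as $1+\epsilon_t$. The element $P_{\fl_t}$ maps to $\det(1-\tau)=0$ in $E_i/\epsilon_t$. So the coordinates of the image of $p^sB_\n(e)$ are divisible by every $\epsilon_t$. This image is therefore $\epsilon_1\cdots\epsilon_i\,\kappa_\n$ for a unique $\kappa_\n\in H^1(K,A)$, which is unramified outside $\Sigma$ and $\n$.

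\begin{lemma}\label{lem:kappa}
\leavevmode
\begin{enumerate}[(a)]
\item For $v\in\Sigma$, the class $\res_v\kappa_\n$ comes from $H^1(K_v,T_x)$. If $m$ is large in terms of $i$, then $\res_{\p^c}\kappa_\n\in p^s\cO\,e(x)$.
\item For each $t$ we have $\kappa_\n(\phi_t)\in(\tau-1)A$ and $\kappa_\n(\varsigma_t)=-(\tau-1)\,\kappa_{\n/\fl_t}(\phi_t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The primes of $\Sigma$ split completely in every $K_t$. So $\res_v\kappa_\n$ is the coefficient of $\epsilon_1\cdots\epsilon_i$ in an element of $H^1(K_v,T_x)\otimes E_i$. At $\p^c$ this element is the image of $p^sG_\n e$. Now apply Theorem~\ref{thm:ES}(c) and Lemma~\ref{lem:coeff}.

(b) We drop the index $t$. Let $\MM$ be the quotient of $\TT_\n/p^m$ corresponding to $K_1\cdots K_i$, and put $\MM'=\MM/(\varsigma-1)$. The determinant of $\phi-1$ on $\MM'$ is $P_\fl$. This is a non-zero-divisor in $\LL/p^m$, since $\phi$ has infinite order in $\Gamma$. So $\phi-1$ is injective on $\MM'$.

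Let $\epsilon'$ be the product of the $\epsilon_{t'}$ with $t'\neq t$. Represent $p^sB_{\n/\fl}(e)$ by a cocycle $b'$ with values in $\MM'$ that lifts the cocycle $\epsilon'\kappa_{\n/\fl}$. Represent $p^sB_\n(e)$ by a cocycle $b$ with values in $\MM$ that lifts $P_\fl b'$.

The first cohomology of the inertia group at $\fl$ with coefficients in $\MM$ is $\MM'$, which has no $\phi$-invariants. Hence there is $y\in\MM$ with
\[
b(\varsigma)=(\varsigma-1)y,\qquad b(\phi)-(\phi-1)y\in\MM^{\varsigma=1}=(1+\varsigma+\dots+\varsigma^{p^m-1})\MM .
\]
The last module maps to zero in $\MM'$ and in $A\otimes E_i$. In $\MM'$ we find $(\phi-1)y=P_\fl b'(\phi)$, so $y=\mathrm{adj}(\phi-1)\,b'(\phi)$ there.

The image of $b$ in $A\otimes E_i$ is $\epsilon\tilde b$, where $\tilde b$ is a cocycle with values in $A\otimes E_i/\epsilon$ that is cohomologous to $\epsilon'\kappa_\n$. The formulae above show that $\tilde b(\phi)$ lies in the image of $\tau-1$ and that $\tilde b(\varsigma)=\epsilon'\,\mathrm{adj}(\tau-1)\,\kappa_{\n/\fl}(\phi)$. Coboundaries affect neither statement, and $\mathrm{adj}(\tau-1)=-(\tau-1)$.
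\end{proof}

\subsection{The bound at a generic character}
Let $M=\ord(p^m)$, and put $A_j=T_x/\varpi^j$ for $j\le M$. Let $\cF$ be the saturation of $\cO e(x)$ in $H^1(K_{\p^c},T_x)$. Fix a surjection $\partial_0:\cF\to\cO$; its kernel is the torsion submodule. For an admissible sequence of length $i$, define a Selmer structure $\cF_i$ on $A_j$ by the following conditions:
\begin{itemize}
\item the image of $\cF$ at $\p^c$, and the image of $H^1(K_v,T_x)$ at the other $v\in\Sigma$;
\item the condition $y(\phi_t)\in(\tau-1)A_j$ at $\fl_t$, for $t\le i$;
\item the unramified condition elsewhere.
\end{itemize}
Let $\cF_i^0$ be defined in the same way, with $\ker\partial_0$ in place of $\cF$. For $t\ge1$ put $\partial_ty=y(\varsigma_t)\in A_j^{\tau=1}\cong\cO/\varpi^j$. Finally, let $S_x$ be the direct limit over all $j$ of the dual Selmer groups for $\cF^0_0$.

\begin{proposition}\label{prop:point}
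We have $\len S_x\le\ord G(x)$.
\end{proposition}
\begin{proof}
The conditions at $\Sigma$ come from saturated submodules, so the structures $\cF_i$ are cartesian \cite[Lemma 3.7.1]{MR}. Multiplication by $\varpi^{M-j}$ thus identifies $H^1_{\cF_i}(K,A_j)$ with $H^1_{\cF_i}(K,A)[\varpi^j]$. In the Greenberg--Wiles formula for $\cF_i^0$ on $\bT$, the prime $\p$ contributes $2$, the infinite place contributes $-2$, and all other places contribute $0$. So $H^1_{\cF_i^0}(K,\bT)$ and its dual Selmer group have the same dimension, say $r_i$. The number $r_0$ does not depend on $m$.

Put $a=\ord(p^s\partial_0e(x))$. Take $m$ so large that $M>a+\ord G(x)$ and that Lemma~\ref{lem:kappa}(a) applies for all $i\le r_0$. Write $\kappa_i$ for $\kappa_{\fl_1\cdots\fl_i}$. By Lemma~\ref{lem:kappa}, it lies in $H^1_{\cF_i}(K,A)$. We have $\ord\partial_0\kappa_0=a+\ord G(x)$, so $\kappa_0\ne0$.

When $\kappa_i\neq0$, let $\varpi^{M-d_i}$ generate its annihilator. Then $\kappa_i=\varpi^{d_i}y_i$ for some $y_i\in H^1_{\cF_i}(K,A_{M-d_i})$, whose reduction $\overline y_i\in H^1(K,\bT)$ is non-zero.

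Suppose that $r_i>0$. Pick non-zero classes $z$ and $z^*$ in $H^1_{\cF_i^0}(K,\bT)$ and in its dual Selmer group. Choose $\fl_{i+1}$ by applying Lemma~\ref{lem:cheb} to $\overline y_i$, $z$ and $z^*$. Lemma~\ref{lem:kappa}(b) gives $\ord\partial_{i+1}\kappa_{i+1}=d_i$. Hence $\kappa_{i+1}\ne0$, and
\[
d_{i+1}\le d_i,\qquad\ord\partial_{i+1}y_{i+1}=d_i-d_{i+1}.
\]
By global reciprocity with $z^*$, every class in $H^1_{\cF^0_{i+1}}(K,\bT)$ is unramified at $\fl_{i+1}$, and hence trivial there. So this group is a subgroup of $H^1_{\cF^0_i}(K,\bT)$ that does not contain $z$, and $r_{i+1}<r_i$.

After $n\le r_0$ steps we reach $r_n=0$. Then $\partial_0\overline y_n\neq0$, and Lemma~\ref{lem:kappa}(a) gives
\begin{equation}\label{eq:dn}
d_n=\ord\partial_0\kappa_n\ge a .
\end{equation}

Let $j=M-d_0$ and $w\in S_x[\varpi^j]$. The local pairing with $w$ is $w_0\partial_0$ on $\cF$, and is $w_t\partial_t$ at $\fl_t$, for some $w_0,\dots,w_n\in\cO/\varpi^j$. If these all vanish, then $w$ lies in the dual Selmer group for $\cF_n^0$, which is zero because $r_n=0$. Reciprocity with $y_i$ gives
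\[
\sum_{t\le i}w_t\,\partial_ty_i=0\qquad(0\le i\le n).
\]
So $S_x[\varpi^j]$ embeds in the kernel of a triangular matrix with diagonal entries $\partial_iy_i$. Using \eqref{eq:dn}, we obtain
\[
\len S_x[\varpi^j]\le\big(a+\ord G(x)-d_0\big)+\sum_{i=1}^n(d_{i-1}-d_i)\le\ord G(x).
\]
Since $d_0\le a+\ord G(x)$, the integer $j$ tends to infinity with $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Gr}}
Let $x$ be generic. Compare the long exact sequence that defines $C_0\otimes_x\cO$ with the Poitou--Tate sequence for $S_x$. This gives
\[
\ord\Delta(x)=\len H^2(C_0\otimes_x\cO)\le\len S_x+\len Z_x,
\]
where, with $I_v$ denoting the inertia group,
\[
Z_x=H^1(K_{\p^c},T_x)_{\rm tor}\oplus H^2(K_\p,T_x)\oplus\bigoplus_{v\in\Sigma,\ v\nmid p}H^1(I_v,T_x)^{\Fr_v=1}.
\]

Each summand is generated by two elements. Each is also killed by the image under $x$ of an ideal of $\LL$ that has height at least two and does not depend on $x$. For the first two summands, this follows from Lemma~\ref{lem:local} and local duality. The summand at $v\nmid p$ is finite, so it is killed by the exponent of $H^1(I_v,T)_{\rm tor}$. It is also killed by $Q_v(x(\Fr_v))$, where $Q_v$ is a monic polynomial that annihilates $\Fr_v$ on $H^1(I_v,T)$. Since $\Fr_v$ has infinite order in $\Gamma$, the element $Q_v(\Fr_v)\in\LL$ is prime to $p$.

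By Proposition~\ref{prop:point}, there is thus an ideal of height at least two all of whose elements $\Phi$ satisfy $|\Phi(x)G(x)|\le|\Delta(x)|$ for generic $x$. By Lemma~\ref{lem:points}, $\Delta$ divides every such $\Phi G$. Hence it divides $G$.\qed

\section{The doubly-signed main conjectures}\label{S:main}

\subsection{The zeta element}
We define $U=G/\Delta$, which is a non-zero element of $\LL$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $\Delta\ne0$, we have $H^1(C_0)=0$, and $H^2(C_0)$ is torsion. Consider the exact sequence
\[
0\to H^1(C)\to H^1(K_{\p^c},\TT)\to H^2(C_0)\to H^2(C)\to H^2(K_{\p^c},\TT).
\]
It shows that $H^1(C)=H^1(K,\TT)$ has rank two and that $H^2(C)$ is torsion.

Contract a generator of $\bigwedge^{d+2}\LL^{d+2}$ with the $d$ coordinates of the differential of $C$, and call the result $\bb$. At each prime of height one, $\bb$ generates $\Char(H^2(C))\bigwedge^2H^1(C)$, by the theory of elementary divisors. The exact sequence and Theorem~\ref{thm:PR}(iii) now show that $\{\res_{\p^c}\bb\}$ is a unit times $\Delta$. Rescale $\bb$ so that it equals $\Delta$, and put
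\[
\bz=U\,\bb .
\]
Then $\{\res_{\p^c}\bz\}=G$. So $(\cL_\lambda,\cL_\omega)$ sends $\cL_\lambda\ct\bz$ to $(0,\nabla G)$. By Theorem~\ref{thm:BF}(iv), it sends $\BF^\lambda$ to the same pair. This map is injective on $H^1(K,\TT)$, and remains so over the field of meromorphic functions. Hence $\cL_\lambda\ct\bz=\BF^\lambda$. Uniqueness holds because the exterior square has rank one.
\end{proof}

The coordinates of $\bb$ are integral, and by \eqref{eq:colder} a Coleman map extends from $H^1(C)$ to $\LL^{d+2}$. So $c^\bullet$ and $\fL_{\star,\bullet}$ are integral, as stated in the introduction.

\subsection{Doubly-signed Selmer complexes}
By \eqref{eq:colder}, two Coleman maps give a morphism $C\to\LL^2[-1]$. Its fibre is a complex
\[
C_{\star,\bullet}=\big[\LL^{d+2}\xrightarrow{\ \Phi\ }\LL^d\oplus\LL^2\big].
\]
Expanding the determinant along the last two rows gives
\begin{equation}\label{eq:det}
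\fL_{\star,\bullet}=\pm\,U\det\Phi .
\end{equation}
We put $\widetilde\fX^F_{\star,\bullet}=\mathrm{coker}\,\Phi^F$. The kernel of $\Phi^F$ is the compact doubly-signed Selmer group over $F$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Write $H^i=H^i(G_{K,\Sigma},\TT^F)$. Let $H^1_{\rm s}$ be the sum of the groups $H^1(K_v,\TT^F)/H^1_{\rm ur}$ over the $v\in\Sigma$ not above $p$. The definition of $C_{\star,\bullet}$ and Poitou--Tate duality give exact sequences
\begin{align*}
H^1\to\LL^F\oplus\LL^F\oplus H^1_{\rm s}&\to\widetilde\fX^F_{\star,\bullet}\to H^2\to\bigoplus_{v\in\Sigma,\ v\nmid p}H^2(K_v,\TT^F),\\
H^1\to\mathrm{im}\,\col^F_{\star,\p}\oplus\mathrm{im}\,\col^F_{\bullet,\p^c}\oplus H^1_{\rm s}&\to\fX^F_{\star,\bullet}\to H^2\to\bigoplus_{v\in\Sigma}H^2(K_v,\TT^F).
\end{align*}
For $\q\mid p$, the group $H^2(K_\q,\TT^F)$ is a quotient of $H^2(K_\q,\TT)$, so it is finite. Therefore
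\[
(\det\Phi^F)=\Char(\widetilde\fX^F_{\star,\bullet})=\xi_\star^F\,\xi_\bullet^F\Char(\fX^F_{\star,\bullet}),
\]
and the formula follows from \eqref{eq:det}. The last assertion holds because $U^F$ is a unit if and only if $U$ is.
\end{proof}

Let $F/K$ be a $\ZZ_p$-extension. As in Nekov\'a\v r's construction of heights \cite[\S11]{Nek}, there is a Bockstein map
\[
\ker\Phi^F\longrightarrow\widetilde\fX^F_{\star,\bullet}/\mathrm{tor},\qquad y\longmapsto(\gamma-1)^{-1}\Phi(\tilde y),
\]
where $\tilde y\in\LL^{d+2}$ lifts $y$. We define $\mathscr R^F_{\star,\bullet}$ to be the characteristic ideal of its cokernel.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Localize at a prime of height one of $\LL^F$, and at its preimage in $\LL$. In suitable bases, $\Phi^F=\left(\begin{smallmatrix}D&0\\0&0\end{smallmatrix}\right)$, where $\det D$ generates the characteristic ideal of $(\widetilde\fX^F_{\star,\bullet})_{\rm tor}$. The lower right $r\times r$ block of $\Phi$ is $(\gamma-1)D'$, where $D'$ lifts the matrix of the Bockstein map. Hence
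\[
\det\Phi\equiv(\gamma-1)^r\det D\,\det D'\pmod{(\gamma-1)^{r+1}},
\]
and we conclude by \eqref{eq:det}. The last sentence of the theorem follows from the proof of Corollary~\ref{cor:D} below.
\end{proof}

\subsection{Comparison with Kato's zeta elements}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Put $f'=f\otimes\epsilon_K$, and identify its motive with the twist of that of $f$. Poincar\'e duality identifies the determinant of the motive of $f$ with a Tate motive. By \eqref{eq:lattice} we may identify $T$ with $R_f(k/2)$ in such a way that $\omega_f$ and $\eta_f$ pair to a unit.

By Shapiro's lemma, $C^\cyc=C_f\oplus C_{f'}$, where the summands compute the Iwasawa cohomology of $T$ and of $T\otimes\epsilon_K$ over $\ZZ[1/p]$. For $h\in\{f,f'\}$, let $z_h$ be Kato's zeta element for the corresponding lattice. By \cite[Theorems 12.4 and 12.5]{Kato} and (H.Im.), $H^1(C_h)$ is free of rank one, $H^2(C_h)$ is torsion, and
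\[
\Char\big(H^1(C_h)/z_h\big)=u_h\Char\big(H^2(C_h)\big)\qquad\text{for some }u_h\in\LL^\cyc .
\]
Kato's conjecture says that $u_h$ is a unit. The element $\bb^\cyc$ generates $\Char(H^2(C^\cyc))\bigwedge^2H^1(C^\cyc)$. So, up to units,
\begin{equation}\label{eq:two}
z_f\wedge z_{f'}=u_fu_{f'}\,\bb^\cyc,\qquad\bz^\cyc=U^\cyc\,\bb^\cyc .
\end{equation}

By \cite{Roh}, there is a non-trivial character $\vartheta$ of $\Gal(K_\cyc/K)$, of conductor $p^n$ say, such that
\[
L_\vartheta=L(f,\vartheta^{-1},k/2)\,L(f',\vartheta^{-1},k/2)\neq0 .
\]
We evaluate the linear form $\Theta(y)=\cL_{\alpha,\p}(\cL_{\alpha,\p^c}\ct y)(\vartheta)$ on the two elements in \eqref{eq:two}. Write $\sim$ for equality up to a $p$-adic unit. Let $\mathfrak g(\vartheta)$ be the Gauss sum, and put $e_\vartheta=(k/2-1)!\,\mathfrak g(\vartheta)\,(p^{k/2-1}/\alpha)^n$.

We have $\Theta(\bz)=\cL_{\alpha,\p}(\BF^\alpha)(\vartheta)$, and $\nu_1$ restricts to $\omega_1$ on $\sF^+$. By \cite[Theorem 7.1.5]{LZ16}, $\cL_{\alpha,\p}(\BF^\alpha)$ is therefore a unit times
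\[
\Big(1-\frac\beta\alpha\Big)\Big(1-\frac{\beta}{p\alpha}\Big)L_p^{\rm geom}(f^\alpha,\g).
\]
The first two factors appear because the class $\eta$ of the Coleman family specializes to $\eta_\alpha$ divided by them, up to a unit \cite[\S6.4]{LZ16}.

On the cyclotomic line, $\g$ is the $p$-stabilized Eisenstein series $E_1(1,\epsilon_K)$. The interpolation property \cite[Theorem 6.3]{Loe} only requires this form to be classical. The unfolding behind \cite[Proposition 2.10]{Loe} only requires $f$ to be cuspidal. Since $(N,D_K)=1$, the Rankin--Selberg value that occurs is $L_\vartheta$. The two factors above cancel against the denominator of that formula, and we obtain
\[
\Theta(\bz)\sim e_\vartheta^2\,\frac{L_\vartheta}{\pi^k\langle f,f\rangle}.
\]

Let $\gamma^\pm$ be algebraic Betti classes generating the two eigenlines of $c$ in $R_f$, and write $\omega_f=\Omega^+\gamma^++\Omega^-\gamma^-$. The corresponding periods of $f'$ are $\sqrt{D_K}\,\Omega^\mp$, and $\sqrt{D_K}$ is a unit. Over $K$, the classes $z_f$ and $z_{f'}$ have opposite eigenvalues under $c$. Hence $\Theta(z_f\wedge z_{f'})\sim2\,\cL_{\alpha,\p}(z_f)(\vartheta)\,\cL_{\alpha,\p}(z_{f'})(\vartheta)$. Kato's reciprocity law \cite[Theorems 12.5(1) and 16.6]{Kato} then gives
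\[
\Theta(z_f\wedge z_{f'})\sim e_\vartheta^2\,\frac{(2\pi i)^{k-2}L_\vartheta}{\Omega^+\Omega^-}.
\]

It remains to compare the periods. Up to a unit, $\eta_f$ is the class of $\overline\omega_f/((4\pi)^{k-1}\langle f,f\rangle)$, and $\overline\omega_f=\pm(\Omega^+\gamma^+-\Omega^-\gamma^-)$. As the determinant is a Tate motive, \eqref{eq:lattice} says that $\omega_f\wedge\eta_f\sim(2\pi i)^{k-1}\gamma^+\wedge\gamma^-$. Thus
\[
\Omega^+\Omega^-\sim\pi^{2k-2}\langle f,f\rangle .
\]

We conclude that $\Theta(\bz)\sim\Theta(z_f\wedge z_{f'})\ne0$. By \eqref{eq:two}, $U(\vartheta)\sim u_f(\vartheta)\,u_{f'}(\vartheta)$. The three power series are integral, so each is a unit exactly when its value at $\vartheta$ is. Hence $U$ is a unit if and only if both $u_f$ and $u_{f'}$ are.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Fouquet and Wan \cite[Theorem 1.1]{FW} prove Kato's conjecture for an eigenform of trivial character and any weight whose residual representation is absolutely irreducible and which satisfies (a) and (b). Irreducibility follows from (H.Im.). Since $p$ and $\ell$ split in $K$, these conditions hold for both $f$ and $f\otimes\epsilon_K$. So $U$ is a unit by Theorem~\ref{thm:C}, and Theorem~\ref{thm:B} gives the result.
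\end{proof}

\end{document}
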